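# Random Delaunay triangulations: a sharp insertion inequality and non-degenerate continuum limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charbonnier, David and Eynard identified the measure of the random Delaunay model with the Weil–Petersson measure. As a step towards a continuum limit, they also proved a lower bound for inserting a point. We replace their constant $\pi^2/8$ by the optimal constant $\pi^2/2$. We then prove that the embedded model does not degenerate: cross-ratios are tight, every subsequential limit of the empirical measure is non-atomic, and the points fill the sphere at a polynomial rate. Tightness and non-atomicity also hold for the uniformization of Weil–Petersson random punctured spheres.

## 1. Introduction

### The model

Let $n=N+3$ and fix $z_1=0$, $z_2=1$, $z_3=\infty$, so that $(z_4,\dots,z_n)$ are coordinates on $\mathcal M_{0,n}$. A configuration is *generic* if no four points are cocircular. Its ideal convex hull $\Pi\subset\mathbb H^3$ then has the Delaunay triangles as faces. Put
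$$D_n=\big(-\partial_{z_u}\partial_{\bar z_v}\mathrm{Vol}\,\Pi\big)_{u,v\ge4},\qquad \omega=i\sum (D_n)_{u\bar v}\,dz_u\wedge d\bar z_v .$$
David and Eynard [DE] showed that $\omega$ extends continuously to $\mathcal M_{0,n}$, and that Lebesgue measure on the circumcircle intersection angles becomes
$$\omega^N/N!=2^N\det D_n\prod_{v\ge4}d^2z_v .$$
Let $V_N$ be the total mass and $\mathbb P_n$ the normalized measure.

### Previous results

Charbonnier, David and Eynard [CDE] proved that $\omega$ is a constant multiple of the Weil–Petersson (WP) form of the hyperbolic surface $\partial\Pi$. They also proved
$$\int_{\mathbb C}\frac{\det D_{n+1}}{\det D_n}\,d^2z_{n+1}\ \ge\ (N+1)\frac{\pi^2}{8}+\frac18\sum_e\theta_e(2\pi-\theta_e),\tag{1}$$
where the $\theta_e$ are the intersection angles, and they obtained $V_{N+1}\ge (N+1)\frac{\pi^2}{8}V_N$. I know of no later improvement of (1).

The total volumes are known exactly; see [BZ]. Budd and Curien [BC] proved that WP random punctured spheres converge, as metric spaces, to the Brownian sphere. Wang et al. [W] proved that their local limit is parabolic. These theorems do not control the global position of the points on the Riemann sphere.

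Convergence to Liouville quantum gravity under conformal embeddings has recently been obtained for other models, including tree-weighted maps [HY] and FK maps [O]. For the Delaunay and WP models, to my knowledge, it had not been ruled out that almost all points collapse onto $0,1,\infty$.

### New results

**Theorem 1.** For every generic configuration,
$$\int_{\mathbb C}\det D_{n+1}\,d^2z_{n+1}\ \ge\ (N+1)\frac{\pi^2}{2}\det D_n ,$$
with equality if and only if $N=0$. In particular $V_{N+1}\ge (N+1)\pi^2V_N$.

Thus $\pi^2/2$ is the best constant valid for all $N$. The right side of (1) equals $(N+1)\frac{\pi^2}{2}-\frac18\sum_e(\pi-\theta_e)^2$, so Theorem 1 improves (1) for every generic configuration with $N\ge1$.

**Theorem 2.** Let $(z_i)$ have law $\mathbb P_n$, or let the $z_i$ be the punctures of a uniformized WP random sphere with $n$ cusps, normalized as above. For each fixed $k\ge4$, the laws of $(z_4,\dots,z_k)$, $n\ge k$, are tight in the open moduli space $\mathcal M_{0,k}$. Every subsequential limit in law of $\frac1n\sum_i\delta_{z_i}$ is almost surely non-atomic.

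**Theorem 3.**

1. The form $\omega$ extends to a closed positive current on $\overline{\mathcal M}_{0,n}$ with continuous local potentials and class $\pi^2\kappa_1$.
2. Let $G=(D_n^{-1})_{4\bar4}$. For every Borel function $g\ge0$,
$$\mathbb E_n[G\,g(z_4)]=c_N\int_{\mathbb C}g\,d^2x,\qquad c_N=\frac{2}{V_N}\sum_{j=0}^{N-1}\binom{N-1}{j}V_jV_{N-1-j}\asymp N^{-1/2}.$$
3. Let $\hat\delta(z)$ be the spherical distance from $z$ to $\{z_1,\dots,z_n\}$. Under $\mathbb P_n$, the variables $n^{1/2}\int_{S^2}\hat\delta^{\,2}$ and $n^{1/8}\max\hat\delta$ are tight.

For comparison, the KPZ relation predicts $\int\hat\delta^{\,2}\approx n^{1-\Delta}$, where $2=\frac{\gamma^2}{4}\Delta^2+(1-\frac{\gamma^2}{4})\Delta$. This is $n^{-1/2}$ exactly when $\gamma=\sqrt{8/3}$. The prediction is not used below. I do not prove a matching lower bound in part 3, nor that the limit in Theorem 2 is unique or equals the Liouville measure.

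The proof of Theorem 2 removes random pairs of pants using the McShane–Mirzakhani identity [M1]. An approach to Mirzakhani's recursion through adapted pants decompositions is also announced in [BC]. The main new tool is Proposition 5, which controls how the conformal structure changes at each step.

Throughout, $c$ and $C$ denote positive constants that may change from line to line.

## 2. Proof of Theorem 1

The volume of an ideal tetrahedron $t$ with cross-ratio $X_t$ is the absolute value of the Bloch–Wigner function of $X_t$. Hence
$$D_t:=-\partial\bar\partial\,\mathrm{Vol}(t)=\varpi(X_t)\,|dX_t|^2,\qquad \varpi(x)=\frac{|\mathrm{Im}\,x|}{2|x|^2|1-x|^2}.\tag{2}$$
If $\alpha,\beta$ are two angles of the triangle $(0,1,x)$, then $\varpi\,d^2x=\frac12d\alpha\,d\beta$. So $\varpi$ has mass $\pi^2/4$ on each half-plane.

Let $B_f$ be the empty circumdisc of a face $f$. Adding a generic point $z$ attaches to $\Pi$ the tetrahedra $(f,z)$ over the faces visible from $z$. These are the faces with $z\in B_f$. Therefore
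$$D_{n+1}=(D_n\oplus0)+H,\qquad H=\sum_{f:\,z\in B_f}D_{(f,z)}\ge0.\tag{3}$$
Let $H'\ge0$ be the Schur complement of the last diagonal entry $H_{z\bar z}>0$ in $H$. Then
$$\det D_{n+1}=H_{z\bar z}\det(D_n+H')\ \ge\ \det D_n\sum_f\mathbf 1_{B_f}(z)\,\varpi(X_{(f,z)})\,|\partial_zX_{(f,z)}|^2 .$$
By induction, $D_n>0$ at generic configurations. The Möbius map $z\mapsto X_{(f,z)}$ sends $B_f$ onto a half-plane. So each of the $2(N+1)$ faces contributes $\pi^2/4$ to the integral, which proves the inequality.

For $N=0$ there is no Schur complement, and equality holds. For $N\ge1$, the discs of two adjacent faces overlap. On the overlap $H$ has rank at least two, because each of the two cross-ratios involves a vertex absent from the other. Thus $H'\ne0$ there, and the inequality is strict. ∎

By Möbius invariance, (3) also gives $D_n\ge D_t$ for every set $t$ of four of the points.

## 3. Twist discs and an area identity

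Let $\mathcal M_k(L)$ be the moduli space of genus zero hyperbolic surfaces with $k$ labelled cusps and one further boundary, the *root*. The root is a geodesic of length $L$, or a cusp if $L=0$. We give this space its WP probability measure.

Cusps are always filled in conformally. To *cap* a geodesic boundary means to glue in the disc $|\zeta|\le1$ along a constant-speed parametrization.

Suppose three cusps are marked $2,3,4$. Cap the root and mark the centre of the cap $1$; if $L=0$, mark the root itself. Let $x(S)$ be the position of point 4 when points $1,2,3$ are sent to $0,1,\infty$. By the Ahlfors–Bers theorem, $x$ is smooth on $\mathcal M_k(L)$.

Let $\rho|dx|$ be the hyperbolic metric of $\mathbb C\setminus\{0,1\}$, and put
$$\phi(x)=\log\rho(x)+\tfrac23\log|x(1-x)| .$$
This function is invariant under permutations of the four points, and $\Delta\phi=\rho^2$. As $x\to0$,
$$\phi(x)=\tfrac13\log\tfrac1{|x|}-\log\log\tfrac1{|x|}+O(1).$$
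So $\phi$ is proper and bounded below. The standard cusp asymptotics also give $|d\phi|_\rho\le C(1+|\phi|)$.

### Twist discs

Cut $S$ along an interior simple closed geodesic $\gamma$. Cap both sides, with coordinates $\zeta,\zeta'$, and plumb them by $\zeta\zeta'=q$. The resulting cross-ratio $x_\gamma(q)$ is holomorphic for $0<|q|\le1$. The circle $|q|=1$ is one period of the Fenchel–Nielsen twist along $\gamma$. This is the classical complexification of the twist (compare [Mc]).

Call $\gamma$ *essential* if it has two marked points on each side. If it is inessential, $x_\gamma$ extends to $q=0$ with value in $\mathbb C\setminus\{0,1\}$. This value is the cross-ratio on the capped side containing at least three marked points, the centre of the cap replacing the missing point, if any.

Suppose a side $E$ contains exactly two marked points. Uniformize the capped side by a coordinate asymptotic to $1/\zeta$ at the centre of the cap, and let $e^{-\lambda(E)}$ be the distance between the two points. By Koebe's theorem, $\lambda(E)\ge-\log4$. If $\gamma$ is essential with sides $E,E'$, then after reordering the four points,
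$$|x_\gamma(q)|\sim e^{-\lambda(E)-\lambda(E')}|q|\qquad(q\to0).$$

Write $\langle\phi\rangle_r$ for the mean of $\phi\circ x_\gamma$ on $|q|=r$, and put
$$A_\gamma=\int_{|q|<1}\rho(x_\gamma)^2\,|x_\gamma'|^2\,d^2q .$$
Green's formula gives
$$\oint_{|q|=1}x_\gamma^*(*d\phi)=A_\gamma-\tfrac{2\pi}{3}\mathbf 1_{\gamma\text{ essential}}.\tag{4}$$

**Lemma 4.**

(a) $\langle\phi\rangle_1\le\langle\phi\rangle_r+A_\gamma\log(1/r)$ for $0<r<1$.

(b) If $\gamma$ is inessential, $\langle\phi\rangle_1\le\phi(x_\gamma(0))+A_\gamma$.

(c) If $\gamma$ is essential, $\langle\phi\rangle_1\le A_\gamma+\frac13(\lambda(E)+\lambda(E'))+C$.

*Proof.* Let $A(r)$ be the area integral over $|q|<r$. Green's formula gives $2\pi r\frac{d}{dr}\langle\phi\rangle_r\le A(r)$, which proves (a).

If $\gamma$ is inessential, the integrand is subharmonic on the disc. Hence $A(r)\le r^2A_\gamma$, which proves (b).

In case (c), lift $x_\gamma$ to the punctured-disc cover of the cusp $0$. By the Schwarz lemma, $x_\gamma(\{|q|\le\frac12\})$ lies in a fixed compact subset of $\mathbb C\setminus\{1\}$. There $\phi\le C-\frac13\log|x|$. Now use Jensen's formula and (a) with $r=\frac12$. ∎

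### The area identity

Let $P$ range over the embedded pairs of pants in $S$ adjacent to the root, with geodesic or cuspidal boundaries. Let $u_P$ be the sum of the other two boundary lengths. The McShane–Mirzakhani identity [M1] states that
$$\sum_Pp(L,u_P)=1,\qquad p(L,u)=\frac1L\int_{-L}^{L}\frac{dv}{1+e^{(u-v)/2}},\tag{5}$$
with the limiting value at $L=0$. Direct computation gives
$$\dot p:=-\partial_up=\frac{\sinh(L/2)}{L(\cosh(L/2)+\cosh(u/2))}\asymp\frac{e^{-(u-L)_+/2}}{1+L},\qquad p\asymp(1+(L-u)_+)\,\dot p.\tag{6}$$

**Proposition 5.** On $\mathcal M_k(L)$ with $k\ge3$,
$$\mathbb E\sum_P\dot p(L,u_P)\sum_{\gamma}\frac{A_\gamma}{\ell_\gamma}=\frac{2\pi}{3}\,\mathbb E\sum_P\dot p(L,u_P)\sum_{\gamma}\frac{\mathbf 1_{\gamma\text{ essential}}}{\ell_\gamma}.$$
Here $\gamma$ runs over the boundary geodesics of $P$ other than the root.

*Proof.* The series (5) can be differentiated termwise, because $|d\ell_\gamma|\le C\ell_\gamma$ locally uniformly and the number of terms with $u_P\le U$ grows polynomially in $U$. By Wolpert's duality [Wo], the Hamiltonian field of $\ell_\gamma$ is the twist field $t_\gamma$. Hence
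$$\sum_P\dot p(L,u_P)\sum_\gamma t_\gamma=0.$$
Apply the one-form $\beta=x^*(*d\phi)$ and integrate over moduli space. Unfold each mapping class group orbit of $P$ by Mirzakhani's integration formula. The unfolded measure and $u_P$ are invariant under the twist along $\gamma$, which has period $\ell_\gamma$. We may therefore replace $\beta(t_\gamma)$ by its twist average. Up to a sign common to all terms, this average is (4) divided by $\ell_\gamma$. The identity follows, provided that
$$\mathbb E\sum_P\dot p\sum_\gamma|\beta(t_\gamma)|<\infty .$$

We check this with constants depending on $k$ and $L$. Let $\mathcal B=\prod\ell_\alpha^{-1}$, the product over interior simple closed geodesics of length less than 1. Finitely many Bers regions cover moduli space, and each length carries the measure $\ell\,d\ell$. So $\mathbb E\,\mathcal B^{5/3}<\infty$. We need three bounds.

*First, $1+|\phi(x(S))|\le C\mathcal B$.* When $\phi$ is large, place point 1 at $0$ and the other marked points at $1$, $\infty$ and a point of modulus $e^R$, with $R\ge c\phi$. The cap coordinate extends over a collar of the root. By Koebe's theorem the cap therefore lies in $|z|\le C$. So $S$ contains a cusp-free round annulus of modulus at least $cR-C$ that separates the marked points in pairs. The corresponding geodesic has length at most $\pi$ divided by this modulus.

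*Second, $|dx(t_\gamma)|_\rho\le Ce^{u_P/4}$.* Write $\ell=\ell_\gamma$. By the hexagon formula, the distance $d$ from $\gamma$ to another boundary of $P$, of length $\ell^*$, satisfies $\cosh d-1\ge(\sinh\frac\ell2\sinh\frac{\ell^*}2)^{-1}$. By the pentagon formula, the simple orthogeodesic from $\gamma$ to itself has half-length $d'$ with $\sinh^2d'\ge2/\cosh\frac\ell2$. So $\gamma$ has an embedded half-collar of width $ce^{-u_P/4}$. Shearing across it realizes $t_\gamma$ by a Beltrami differential of norm at most $Ce^{u_P/4}$.

*Third, $\#\{P:u_P\le U\}\le C(1+U)^{2k-4}\mathcal B$.* Use Dehn–Thurston coordinates for a Bers pants decomposition. Intersection numbers are $O(U)$, and the twisting number about a curve $\alpha$ is $O(U/\ell_\alpha)$. This is the length estimate of [M2, §3], applied to the double of $S$ if $L>0$.

By (5), $\sum_Pe^{-u_P/2}\le C$. Hölder's inequality now gives
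$$\sum_P\dot p\sum_\gamma|\beta(t_\gamma)|\le C\mathcal B\sum_Pe^{-u_P/4}\le C\mathcal B\Big(\sum_Pe^{-u_P/2}\Big)^{1/3}\Big(\sum_Pe^{-u_P/8}\Big)^{2/3}\le C\mathcal B^{5/3}.\qquad∎$$

## 4. One pair of pants

Let $P$ have boundary lengths $L,\ell,\ell'$. Define
$$s=1+|L-\ell-\ell'|,\qquad b=\frac{\ell'+s+3}{(\ell-s-1)_+},\qquad m=b^{7/4}+b^2\in(0,\infty].\tag{7}$$
Assume $m<\infty$, which forces $L,\ell>0$. Cap the first two boundaries, and fill the third with any conformal disc. Uniformize so that the $L$-cap is parametrized by $f$ on the unit disc, with $f(0)=0$, and the $\ell$-cap by $g$ on $|w|\ge1$, with $g(w)\sim w$. Put $M=-\log|f'(0)|$. Inversion shows that $M$ is symmetric in the two caps.

**Lemma 6.** $M\le Cm$.

*Proof.* Let $d$ be the length of the seam joining the first two boundaries. Apply the collar lemma in the double of $P$. The seam has an embedded neighbourhood of total width $o$, where
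$$e^{o}=\frac{\cosh d+1}{\cosh d-1}=\frac{\cosh\frac{\ell'}2+\cosh\frac{L+\ell}2}{\cosh\frac{\ell'}2+\cosh\frac{L-\ell}2}\ \ge\ \tfrac14e^{(L+\ell-\ell'-s+1)/2}.$$
It meets each of the two boundaries in an arc of length $o$. The inequality gives $o\ge\ell-s-1$ and $L+\ell-2o\le\ell'+s+3$. Hence $1/o\le b$, and $(\Lambda-o)/o\le b$ for $\Lambda\in\{L,\ell\}$.

Define a function $\theta$ with values in $\mathbb R/\mathbb Z$. On the neighbourhood it is the signed distance to the seam divided by $o$. On the rest of $P$, and on the third disc, it equals $\frac12$. Its Dirichlet energy on these pieces is at most $2\pi/o^2$.

View each punctured cap as a half-cylinder of circumference $\Lambda$, with arclength coordinate $\xi$. On its boundary, $\theta-\xi/\Lambda$ is periodic and piecewise linear, with Fourier coefficients
$$|a_j|=\frac{\Lambda}{o}\,\frac{|\sin(\pi j(\Lambda-o)/\Lambda)|}{2\pi^2j^2}\qquad(j\neq0).$$
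Extend this difference as a bounded harmonic function. Since $\sin^2t\le|t|^{7/4}$, its energy is
$$2\pi\sum_j|j||a_j|^2\le C(\Lambda/o)^2\big((\Lambda-o)/\Lambda\big)^{7/4}\le Cm.$$

Truncate both cylinders at modulus $T$. The resulting annulus has modulus $2T+M/2\pi$, up to an error tending to zero as $T\to\infty$. The modulus of an annulus is the least energy of a degree-one map to $\mathbb R/\mathbb Z$. So it is at most $2T+Cm$. ∎

**Lemma 7.** There is $c_0\in(0,1)$ with the following property. Let $P\subset S$ be adjacent to the root, let $\gamma$ be its boundary of length $\ell$, and suppose that $2,3,4$ all lie beyond $\gamma$. If $s^4m\le c_0$, then
$$\langle\phi\rangle_1\le\phi(x_\gamma(0))+A_\gamma/s^2+Cs^4m .$$

*Proof.* Take as third disc the part of $S$ beyond the third boundary. Write
$$f(\zeta)=f'(0)\,\zeta\exp\sum_{j\ge1}\alpha_j\zeta^j,\qquad g(w)=w\exp\sum_{j\ge1}\beta_jw^{-j}.$$
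In the metric $|dz|/|z|$, the region between the caps has area $2\pi M-\pi\sum j(|\alpha_j|^2+|\beta_j|^2)$. Hence $\sum j|\beta_j|^2\le2M$; this is the classical logarithmic area theorem.

Let $r=e^{-1/s^2}$ and $0<|q|\le r$. The map
$$\zeta\mapsto\frac{\zeta}{q}\exp\sum_j\beta_jq^j\bar\zeta^{\,j}\qquad(|\zeta|\le1)$$
agrees with $g(\zeta/q)$ on the unit circle and fixes $0$. Its Beltrami coefficient is bounded by
$$\sum_j j|\beta_j|r^j\le\frac{\sqrt{2M}}{1-r^2}\le Cs^2\sqrt m .$$
For small $c_0$, the map extended by $g(\zeta/q)$ outside the disc is quasiregular of degree one, hence quasiconformal. Combine the map on the disc with the identity beyond $\gamma$. This gives a quasiconformal map from the marked sphere at parameter $0$ to the one at parameter $q$. Its Beltrami coefficient is continuous in $q$ and vanishes at $q=0$.

So a lift $\tau(q)$ of $x_\gamma(q)$ to the upper half-plane stays within hyperbolic distance $Cs^2\sqrt m$ of $\tau(0)$. The function $\eta=\mathrm{Im}\,\tau(q)/\mathrm{Im}\,\tau(0)$ is harmonic, and so is $\phi\circ x_\gamma+\log\eta$. Therefore
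$$\langle\phi\rangle_r-\phi(x_\gamma(0))=\langle\eta-1-\log\eta\rangle_r\le Cs^4m .$$
Now apply Lemma 4(a). ∎

## 5. The exploration

### Volumes

Let $U_k(L)$ be the WP volume of $\mathcal M_k(L)$. Put $Z(r)=\frac{\sqrt{2r}}{2\pi}J_1(2\pi\sqrt{2r})$, and let $R(y)$ be its inverse series. By [BZ, eq. (57)],
$$\sum_{k\ge2}U_k(L)\frac{y^k}{k!}=\int_0^{R(y)}(y-Z(r))\,I_0(L\sqrt{2r})\,dr.\tag{8}$$
Let $j_0$ be the first zero of $J_0$, and put $a=j_0/2\pi<\frac12$. The first zero of $Z'(r)=J_0(2\pi\sqrt{2r})$ is $r_c=a^2/2$, and it is simple. Set
$$y_c=Z(r_c),\qquad W_k(L)=\frac{y_c^kU_k(L)}{k!},\qquad h(L)=I_0(aL)\asymp\frac{e^{aL}}{\sqrt{1+L}}.$$
Evaluating (8) and its $y$-derivative at $y_c$ gives
$$\sum_kW_k(L)\asymp\frac{h(L)}{(1+L)^3},\qquad Y(L):=\frac{\sum_kkW_k(L)}{h(L)}\asymp\frac1{1+L}.\tag{9}$$
We also need
$$W_k(L)\le C\,h(L)\,(k+L^2)^{-5/2},\qquad W_k(0)\asymp k^{-5/2}.\tag{10}$$

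To prove (10), note that $r/Z(r)$ has positive Taylor coefficients, by the product formula for $J_1$. Tilting them by $r_c$ gives a probability law on $\mathbb N$ with mean one and finite variance. Let $\Sigma_j$ be a sum of $j$ independent samples. Lagrange inversion in the derivative of (8) gives
$$W_k(L)=\frac{y_cr_c}{k(k-1)}\sum_{d\ge0}\frac{(aL/2)^{2d}}{d!^2}\,\mathbb P(\Sigma_{k-1}=k-2-d).$$
The local limit theorem gives the estimate at $L=0$. By [J, Lemma 2.1], the probability is at most $Ck^{-1/2}e^{-cd^2/k}$. After division by $k^2$, this is at most $C\min(k^{-5/2},(1+d)^{-5})$. Finally,
$$\sum_d\frac{(aL/2)^{2d}}{d!^2(1+d)^5}\le CL^{-5}I_5(aL)\le CL^{-5}h(L),$$
which proves (10).

### A reference chain

Put $\nu_1=y_c\delta_0$ and $\nu_k(d\ell)=W_k(\ell)\,\ell\,d\ell$ for $k\ge2$. Integrating (5) gives Mirzakhani's recursion
$$W_k(L)=\frac12\sum_{k_1+k_2=k}\iint p(L,\ell+\ell')\,\nu_{k_1}(d\ell)\,\nu_{k_2}(d\ell')\qquad(k\ge3).\tag{11}$$
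Define a chain $Q$ started at $L_0=0$. From $L$ it moves to $\ell$, discarding $k'$ cusps behind a boundary of length $\ell'$, with weight
$$p(L,\ell+\ell')\,\frac{h(\ell)}{h(L)}\,\ell\,d\ell\;\nu_{k'}(d\ell').$$

These weights have total mass at most one. To see this, multiply (11) by $k(k-1)(y/y_c)^k$ and sum over $k$, using $k(k-1)\ge k_1(k_1-1)+k_2(k_2-1)$. The second derivative of (8) is $R'(y)I_0(L\sqrt{2R(y)})$. Cancel $R'(y)$ and let $y\uparrow y_c$.

We kill the chain with the remaining probability. Multiplying (11) by $k$ and summing shows that $Y(L_t)$, set to zero after killing, is a $Q$-supermartingale.

Let $s_t,b_t,m_t$ be the quantities (7) for step $t$.

**Lemma 8.** For $\Lambda\ge1$, let $\mathcal T=\{t:\Lambda\le1+L_t<2\Lambda\}$. Then
$$\mathbb E_Q|\mathcal T|\le C\Lambda^{3/2},\qquad \mathbb E_Q\sum_{t\in\mathcal T}s_t^6\min(1,m_t)\le C.$$

*Proof.* From state $L$, with probability at least $c(1+L)^{-3/2}$, the value of $Y$ is multiplied by a factor outside $[\frac12,2]$. For large $L$ this follows from (6) and (9): take $|L-\ell-\ell'|\le1$ and $\ell\in[c'L,2c'L]$ with $c'$ small. For bounded $L$, take $\ell'=0$ and $\ell$ in a fixed distant interval.

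The function $F(y)=\Lambda y/(1+\Lambda y)$ is increasing and strictly concave, with values in $[0,1]$. So $F(Y(L_t))$ is a supermartingale whose expected decrease is at least $c\Lambda^{-3/2}$ when $t\in\mathcal T$. This proves the first bound.

By (6), (9) and $0<a<\frac12$, the law of $(\ell,\ell')$ in one step is at most
$$Ce^{-cs}\,d\ell\,\big(\delta_0(d\ell')+(1+\ell')^{-5/2}d\ell'\big).$$
Moreover $\min(1,b)\le C(\ell'+s)/(1+L)$, so
$$\min(1,m)\le Cs^2\min\Big(1,\frac{1+\ell'}{1+L}\Big)^{7/4}.$$
The one-step mean of $s^6\min(1,m)$ is therefore at most $C(1+L)^{-3/2}$. The second bound follows from the first. ∎

### Exploring the surface

Let $S_0\in\mathcal M_{n-1}(0)$ be WP distributed, with root cusp 1. Remove a pair of pants chosen with the probabilities (5). Repeat in each remaining component, rooted at its new boundary. A cusp of the removed pants counts as a degenerate component.

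We follow one branch $S_0,S_1,\dots$, always entering the component that contains more of the cusps $2,3,4$. Let $\sigma$ be the step that first splits these three cusps, and $\sigma'>\sigma$ the step that separates the remaining two. At step $\sigma'$ we enter a component with the larger number of cusps, and stop.

The surface $S_t$ has $k_t$ cusps and root length $L_t$. The root $\gamma_t$ of $S_{t+1}$ has length $\ell_t=L_{t+1}$. The discarded component has root length $\ell_t'$.

The selection probabilities depend only on lengths. Mirzakhani's integration formula therefore gives two facts.

* Given the lengths and cusp partitions of the first $t$ steps, $S_t$ is WP distributed in $\mathcal M_{k_t}(L_t)$. The next step is distributed according to the terms of (11).
* Let $\mathcal L$ record all lengths and partitions along the branch. The conditional law given $\mathcal L$ is invariant under twisting along each $\gamma_t$.

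Consider the branch that always follows one prescribed cusp. Its transition probabilities telescope. On $\{k_t\ge2\}$, its first $t$ steps have density
$$\frac{k_tW_{k_t}(L_t)}{h(L_t)\,k_0W_{k_0}(0)}\le C\Big(\frac{n}{k_t+L_t^2}\Big)^{3/2}\tag{12}$$
with respect to $Q$. Our branch is an initial segment of one of three such branches. Applying (12) at the first time an event occurs gives the following comparison.

> (∗) The probability that an event of the path occurs while $k_t\ge\varepsilon n$ is at most $C\varepsilon^{-3/2}$ times the $Q$-probability that it ever occurs.

**Lemma 9.** For $0<\varepsilon<1$, uniformly in $n$,
$$\mathbb E\Big[\frac{s_\sigma\sqrt n}{\ell_\sigma};\ k_\sigma\ge\varepsilon n,\ L_\sigma\le\frac{\sqrt n}{\varepsilon}\Big]\le C_\varepsilon .$$

*Proof.* Write $(k)_j$ for the falling factorial. On $\{t\le\sigma\}$, the first $t$ steps have density
$$\frac{(k_t)_3W_{k_t}(L_t)}{h(L_t)\,(k_0)_3W_{k_0}(0)}$$
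with respect to $Q$, and $(k_0)_3W_{k_0}(0)\asymp\sqrt n$. So the expectation is at most $C\,\mathbb E_Q\sum_te(k_t,L_t)$. The sum runs over the times with $k_t\ge\varepsilon n$ and $L_t\le\sqrt n/\varepsilon$, and
$$e(k,L)=\frac1{h(L)}\sum_{k_1+k_2=k,\ k_1\ge2}(k_1)_2\,k_2\iint\frac{s\,p}{\ell}\,\nu_{k_1}(d\ell)\,\nu_{k_2}(d\ell').$$
Splitting the sum at $k_2=k/2$ shows that
$$\sum_{k_1+k_2=k}k_1^{-1/2}\,\ell'\,(k_2+\ell'^2)^{-3/2}\le Ck^{-1/2}.$$
Together with (6) and (10), this gives
$$e(k,L)\le\frac{C}{\sqrt{k(1+L)}}\iint\frac{e^{-cs}\,d\ell\,(d\ell'+\delta_0)}{\sqrt{(1+\ell)(1+\ell')}}\le\frac{C}{\sqrt{k(1+L)}}.$$
By Lemma 8, a dyadic scale $\Lambda$ contributes at most $C\Lambda/\sqrt{\varepsilon n}$. Sum over $\Lambda\le2\sqrt n/\varepsilon$. ∎

Given $K$, call step $t$ *exceptional* if $s_t^2(1+L_t)>K\sqrt n$. Let $\mathcal G$ be the $\mathcal L$-measurable event on which:

* **(G1)** $k_t\ge\varepsilon n$ and $L_t\le\sqrt n/\varepsilon$ for all $t\le\sigma'+1$;
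* **(G2)** $s_\sigma\le K$ and $\sum_{t=\sigma}^{\sigma'}m_t\le K$;
* **(G3)** the sum of $s_t^4m_t$ over exceptional $t<\sigma$ is at most $c_0$.

**Lemma 10.** For each $\varepsilon\in(0,1)$ there is $K$ such that $\mathbb P(\mathcal G^c)\le C\varepsilon$ for all large $n$.

*Proof.* **(G1).** Suppose $k_{\sigma'}<2\varepsilon n$. Then for some distinct $i,j\in\{2,3,4\}$, cusp $j$ lies in the first component with fewer than $2\varepsilon n$ cusps on the branch following $i$. By exchangeability of the labels, this has probability at most $C\varepsilon$. Otherwise $k_{\sigma'+1}\ge k_{\sigma'}/2\ge\varepsilon n$. By (12), the length exceeds $\sqrt n/\varepsilon$ with probability at most $C\varepsilon^3$.

**(G2).** Work on (G1). We choose $K_1,K_2,K_3$ in turn, so that each of the following statements fails with probability at most $\varepsilon$.

1. By Lemma 9, $s_\sigma\le K_1$ and $\ell_\sigma\ge\sqrt n/K_1$.
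2. We have $\ell_t\ge\sqrt n/K_2$ for $\sigma\le t\le\sigma'$. Indeed, by the supermartingale $Y$, a fall from above $\sqrt n/K_1$ to below $\sqrt n/K_2$ has $Q$-probability at most $CK_1/K_2$ for large $n$. Apply (∗).
3. The lengths after step $\sigma$ now occupy boundedly many dyadic scales. By Lemma 8 and (∗), $\sum_{\sigma<t\le\sigma'}s_t\min(1,m_t)\le K_3$.

At most $K_3$ of the steps after $\sigma$ have $m_t>1$, and each of those has $s_t\le K_3$. For these steps, and for $t=\sigma$, the bound $\ell_t'\le L_t+s_t$ gives $b_t\le2K_2/\varepsilon$ for large $n$. So (G2) holds for large $K$.

**(G3).** An exceptional step satisfies
$$\min(1,s_t^4m_t)\le s_t^6\min(1,m_t)\,\frac{1+L_t}{K\sqrt n}.$$
By Lemma 8, the sum of the right side over times with $L_t\le\sqrt n/\varepsilon$ has $Q$-mean at most $C/(K\varepsilon)$. Since $c_0<1$, Markov's inequality and (∗) finish the proof. ∎

## 6. Proof of Theorem 2

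### Weil–Petersson spheres

Let $x_t=x(S_t)$ for $t\le\sigma$. Let $A_t$ be the area $A_{\gamma_t}$ computed in $S_t$, and put
$$\xi_t=\frac{\sqrt n\,A_t}{s_t\,\ell_t}.$$
A pair of pants in $S_t$ has an essential boundary exactly when it splits $\{2,3,4\}$. That boundary is then unique, and it is the one our branch enters. By (6), $c\dot p\le p\le Cs\dot p$. So on $\{t\le\sigma\}$, Proposition 5 gives
$$\mathbb E[\xi_t\mid\text{first }t\text{ steps}]\le C\,\mathbb E\Big[\frac{\sqrt n}{\ell_t}\mathbf 1_{\sigma=t}\ \Big|\ \text{first }t\text{ steps}\Big].$$
Multiply by the indicator of $\{t\le\sigma,\ k_t\ge\varepsilon n,\ L_t\le\sqrt n/\varepsilon\}$, take expectations and sum over $t$. Lemma 9 yields
$$\mathbb E\Big[\sum_{t\le\sigma}\xi_t;\ \mathcal G\Big]\le C_\varepsilon.\tag{13}$$

Now condition on $\mathcal L$ and assume $\mathcal G$. Constants may depend on $\varepsilon$ and $K$. We use twist invariance at each step.

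*Steps $t<\sigma$.* The curve $\gamma_t$ is inessential, and $x_{\gamma_t}(0)=x_{t+1}$. If $t$ is not exceptional, then $\ell_t\le s_t(1+L_t)$ gives $A_t\le K\xi_t$, and we use Lemma 4(b). If $t$ is exceptional, then (G3) allows us to use Lemma 7, and $A_t/s_t^2\le\xi_t/\varepsilon$. Summing over $t$,
$$\mathbb E[\phi(x_0)\mid\mathcal L]\le\mathbb E\Big[\phi(x_\sigma)+C\sum_{t<\sigma}\xi_t\ \Big|\ \mathcal L\Big]+C.\tag{14}$$

*Step $\sigma$.* Here $A_\sigma\le K\xi_\sigma/\varepsilon$. Write $M_t$ for the quantity $M$ of Section 4 at step $t$, with the discarded component as third disc. On the root side $E$ of $\gamma_\sigma$, one marked point is the centre of the root cap and the other lies outside that cap. Koebe's quarter theorem gives $\lambda(E)\le M_\sigma+\log4$. By Lemmas 4(c) and 6,
$$\mathbb E[\phi(x_\sigma)\mid\mathcal L]\le\mathbb E\big[C\xi_\sigma+\tfrac13\lambda(S_{\sigma+1})\mid\mathcal L\big]+C.\tag{15}$$

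*Steps $\sigma<t\le\sigma'$.* Plumb along $\gamma_t$. In the normalization defining $\lambda(S_t)$, the difference of the two marked points is holomorphic in $q$ and nonzero for $q\ne0$.

If $t<\sigma'$, it has a simple zero at $q=0$, with derivative of modulus $e^{-M_t-\lambda(S_{t+1})}$. By Jensen's formula, the twist average of $\lambda(S_t)$ is $M_t+\lambda(S_{t+1})$.

If $t=\sigma'$, its value at $q=0$ has modulus at least $e^{-M_t}/4$, by Koebe's theorem. So the twist average of $\lambda(S_t)$ is at most $M_t+\log4$. Hence, by Lemma 6 and (G2),
$$\mathbb E[\lambda(S_{\sigma+1})\mid\mathcal L]\le C\sum_{\sigma<t\le\sigma'}m_t+\log4\le C.\tag{16}$$

Combining (13)–(16) gives $\mathbb E[\phi(x_0);\mathcal G]\le C_\varepsilon$ for all large $n$. The function $\phi$ is proper and bounded below, and $\mathbb P(\mathcal G^c)\le C\varepsilon$. So $x(S_0)$ is tight in $\mathbb C\setminus\{0,1\}$.

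### Transfer to the Delaunay model

By Rivin's theorem [R], sending a configuration to the hyperbolic surface $S=\partial\Pi$ is a bijection onto the moduli space of cusped spheres. By [CDE, §3.2], it sends $\mathbb P_n$ to the WP law. We claim that, for large $R$,
$$|z_4|\le e^{-R}\quad\Longrightarrow\quad|x(S)|\le Ce^{-cR},\tag{17}$$
with absolute constants.

Work in the upper half-space. We first show that the Euclidean area of $\partial\Pi$ in the ball of radius $r$ about the origin is at most $Cr^2$.

The vertical faces lie over the boundary of a convex polygon, so they contribute at most $2\pi r^2$. The other faces form the graph of a function $y$ over that polygon, and $y$ is the upper envelope of the Delaunay hemispheres. On any line, an interior local maximum $t_0$ of $y$ is the top of a semicircle, so $y(t)\ge y(t_0)-|t-t_0|$. On a monotone stretch adjacent to such a maximum, the variation of $y$ is therefore at most the length of the stretch. Any segment has at most two other maximal monotone stretches. So $\min(y,r)$ has variation at most $4r$ on each segment of length at most $2r$. Integrating in the two coordinate directions gives the area bound.

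Now consider the function $\log|X|$ on $\partial\Pi$, truncated to $[-R,0]$, where $|X|$ is the Euclidean norm. Dirichlet energy is conformally invariant, so it may be computed in the Euclidean metric. Summing over dyadic shells bounds it by $C(R+1)$.

The sets $\{|X|\le e^{-R}\}$ and $\{|X|\ge1\}$ are connected in the filled surface. Indeed, in the Klein model each is the intersection of the boundary of a convex polytope with a half-space. They contain the cusps $\{1,4\}$ and $\{2,3\}$ respectively. By the energy bound, the ring domain between them has modulus at least $cR$. Teichmüller's modulus theorem [A, Ch. 4] bounds this modulus by $\frac1{2\pi}\log\big(16(1+1/|x(S)|)\big)$. This proves (17).

By (17) and permutation symmetry, $z_4$ is tight in $\mathbb C\setminus\{0,1\}$ under $\mathbb P_n$.

### Conclusion

In both models the labels are exchangeable. So all cross-ratios among the first $k$ points are tight, which is tightness in $\mathcal M_{0,k}$.

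Let $\mu$ be a subsequential limit of the empirical measures. Then
$$\mathbb E\,(\mu\otimes\mu)\{\mathrm{dist}<\eta\}\le\limsup_n\mathbb P\big(\mathrm{dist}(z_4,z_5)<\eta\big).$$
By the case $k=5$, the right side tends to zero with $\eta$. So $\mu$ has no atoms almost surely. ∎

## 7. Proof of Theorem 3

**Part 1.** The form $\omega$ is continuous, and on each Delaunay cell it agrees with one of finitely many smooth closed forms. So it is locally Lipschitz and closed.

Put $\omega_4=2\varpi\,d^2x$. This form has mass $\pi^2$. Its local potentials are continuous, because its density lies in $L^{3/2}$ on $\mathbb P^1$. Cone $\Pi$ from a vertex and use (2) and (3). At each configuration,
$$\omega=\sum_{t\in\mathcal C}X_t^*\omega_4,\qquad\text{and}\qquad\omega\ge X_t^*\omega_4\ \text{ for every }t,\tag{18}$$
where $\mathcal C$ is a family of tetrahedra with disjoint interiors.

Let $\Omega$ be the sum of $X_t^*\omega_4$ over all four-element sets $t$. Each $X_t$ is holomorphic on $\overline{\mathcal M}_{0,n}$, so $\Omega$ has continuous local potentials there. By the Skoda–El Mir theorem [D], both $\omega$ and $\Omega-\omega$ extend by zero to closed positive currents. Their local potentials are upper semicontinuous and have a continuous sum. So both potentials are continuous.

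The one-dimensional boundary strata $F$ span $H_2(\overline{\mathcal M}_{0,n})$ [K], and $\kappa_1\cdot F=1$. So it suffices to prove $\int_F\omega=\pi^2$.

Such an $F$ partitions the labels into four blocks. Call $t$ *transversal* if it meets every block. Then $X_t|_F$ is an isomorphism onto $\mathbb P^1$ if $t$ is transversal, and is constant otherwise. Take a small disc in $F$ on which the cross-ratio is non-real, and approximate it by holomorphic discs in $\mathcal M_{0,n}$. Because potentials are continuous, the restrictions of $\omega$ converge weakly, and the non-transversal terms in (18) tend to zero.

All transversal tetrahedra converge to the same non-degenerate tetrahedron. So eventually $\mathcal C$ contains at most one of them. The two relations in (18) then give $\omega|_F=\omega_4$ on the disc. Since $\omega|_F\le\Omega|_F$, the real circle carries no mass. Hence $\int_F\omega=\pi^2$.

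**Part 2.** By Cramer's rule, $2^{N-1}G\det D_n$ is the density of $\omega^{N-1}/(N-1)!$ on the fibre $\{z_4=x\}$. Powers of a closed positive $(1,1)$-current with continuous potentials represent the powers of its class, and charge no proper analytic subset (Bedford–Taylor; see [D]). So the volume of the fibre is an intersection number, independent of $x$.

The closure of the fibre is homologous to the sum of the boundary divisors separating $\{1,4\}$ from $\{2,3\}$ [K]. There are $\binom{N-1}{j}$ such divisors of the form $\overline{\mathcal M}_{0,j+3}\times\overline{\mathcal M}_{0,N+2-j}$. On each, $\kappa_1$ restricts to the sum of the classes $\kappa_1$ of the factors. So each has volume $V_jV_{N-1-j}$. Fubini's theorem gives the identity.

By (10), $V_N/N!\asymp C_*^N(N+1)^{-1/2}$ for a constant $C_*$. Hence $c_N\asymp N^{-1/2}$.

**Part 3.** Write $x=z_4$. Let $\delta$ be the Euclidean distance to the finite points of the configuration, and put
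$$\Phi(z)=\frac{x(x-1)}{z(z-1)(z-x)},\qquad I=\int_{\mathbb C}\delta^2|\Phi|^2\,d^2z<\infty .$$
We claim that $G\ge cI$ with an absolute constant.

For a function $v$, let $v_f$ be its real-affine interpolant on a bounded Delaunay triangle $f$ of circumradius $R_f$. Applying (2) to the tetrahedra $(f,\infty)$ gives
$$D_n(v)=\sum_fR_f^{-2}\int_f|\bar\partial v_f|^2,\qquad G=\sup_v\frac{|v(x)-(1-x)v(0)-xv(1)|^2}{D_n(v)}.$$

We use the circumradius estimate of Kobayashi and Tsuchiya [KT]:
$$\|\nabla(v-v_f)\|_{L^2(f)}\le CR_f\|\nabla^2v\|_{L^2(f)}.$$
Here is a short proof. The derivative of $v-v_f$ in the direction of an edge has mean zero on that edge. By Poincaré's inequality on a reference triangle, its $L^2(f)$ norm is at most $C\,\mathrm{diam}(f)\|\nabla^2v\|_{L^2(f)}$. Use the two edges at the largest angle $\alpha$, for which $\mathrm{diam}(f)/\sin\alpha=2R_f$.

Let $v$ be the Cauchy transform of $\mu=\chi\delta^2\overline\Phi$, so that $\bar\partial v=\mu$. Here $0\le\chi\le1$ is a compactly supported cutoff with $|\nabla\chi|\le C/|z|$. Since $|\Phi'/\Phi|\le3/\delta$, we have $|\nabla\mu|\le C\delta|\Phi|$. Plancherel's theorem gives $\|\nabla^2v\|_2\le C\|\nabla\mu\|_2$. Also $\delta\le R_f$ on $f$. Therefore
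$$D_n(v)\le C\int\big(|\mu|^2\delta^{-2}+|\nabla\mu|^2\big)\le CI.$$
On the other hand,
$$v(x)-(1-x)v(0)-xv(1)=-\frac1\pi\int\mu\,\Phi ,$$
which tends to $-I/\pi$ as $\chi\uparrow1$. This proves the claim.

Let $\mathcal K\subset\mathbb C\setminus\{0,1\}$ be compact. For $x\in\mathcal K$ we have $|\Phi|^2\ge c_{\mathcal K}(1+|z|^2)^{-3}$. Because $\infty$ is one of the points, $\hat\delta\le C\delta/(1+|z|^2)$. Hence $\int_{S^2}\hat\delta^{\,2}\le C_{\mathcal K}G$, and Part 2 gives
$$\mathbb E_n\Big[\int_{S^2}\hat\delta^{\,2};\ z_4\in\mathcal K\Big]\le C_{\mathcal K}\,n^{-1/2}.$$
By Theorem 2, $\mathbb P_n(z_4\notin\mathcal K)$ is uniformly small for suitable $\mathcal K$. So $n^{1/2}\int\hat\delta^{\,2}$ is tight. Finally, $\hat\delta$ is 1-Lipschitz, so $(\max\hat\delta)^4\le C\int\hat\delta^{\,2}$. ∎
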